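\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\dL}{\mathsf{dL}}
\newcommand{\folr}{\mathrm{FOL}_{\R}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\eval}[1]{\llbracket #1\rrbracket}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}

\title{A Short Proof of the Approximate Axiomatization\\
for Differentially-Defined Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

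\begin{document}
\maketitle

\begin{abstract}
Platzer and Qian proved that differential dynamic logic is approximately
complete for the bounded theory of the real field with all
differentially-defined functions: each bounded formula provably lies between
two computable formulas of real arithmetic, and these approximations converge
for pure formulas. This article gives a short, self-contained proof of their
theorem. The original argument imports a deductive Stone--Weierstrass theorem,
which depends on the completeness theorem for semialgebraic invariants. Both
are replaced here by \emph{one explicit polynomial} and a derivation with one
differential ghost, one differential cut and two differential inductions. The
passage from functions to formulas is a substitution into one valid formula of
real arithmetic, and convergence follows from the continuity of a function of
one variable.
\end{abstract}

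\section{Introduction}

By Tarski's theorem \cite{Tarski}, first-order real arithmetic ($\folr$) is
decidable and has a complete computable axiomatization. Neither property
survives the addition of $\sin$, with which the integers become definable.
Platzer and Qian \cite{PQ} recovered both up to an arbitrarily small numerical
error, for formulas whose quantifiers range over compact intervals. Their
theorem covers all \emph{differentially-defined functions}, the coordinates of
global solutions of rational polynomial initial value problems. A single proof
system, that of \emph{differential dynamic logic} ($\dL$), serves for all of
them.

The approximations replace the value of a special function by an interval. For
example, if a polynomial $F$ is within $\delta$ of $\sin$ on $[0,1]$, then on
that interval the formula $2\sin(x)>1$ is implied by the first of the formulas
\[
 \forall w\,(\abs{w-F(x)}\le\delta\to 2w>1),\qquad
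 \exists w\,(\abs{w-F(x)}\le\delta\land 2w>1)
\]
and implies the second. Treating every atom of a bounded formula
$\phi(\vec x)$ in this way, with a family $\F$ of approximants, gives the
$\folr$ formulas $\A^\forall_\F(\phi,\delta)$ and
$\A^\exists_\F(\phi,\delta)$ in the same variables $\vec x$. Roughly, $\F$ is
\emph{$\delta$-admissible} if its error is below $\delta$ at all arguments
that can arise (Definition~\ref{def:admissible}). A formula in negation normal
form is \emph{$>$-pure} if all its inequalities are strict, and
\emph{$\ge$-pure} if none is. The main result of \cite{PQ} is the following.

\begin{theorem}[Approximate axiomatization]\label{thm:main}
Let $\phi(\vec x)$ be a bounded formula over the real field with all
differentially-defined functions, and let $D$ be a compact rational box for
$\vec x$.
\begin{enumerate}
\item For every $\delta\in\Q^+$ and every $\F$ that is $\delta$-admissible on
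$D$, $\dL$ proves
\[
 \vec x\in D\to\bigl(\A^\forall_\F(\phi,\delta)\to\phi\bigr)
 \qquad\text{and}\qquad
 \vec x\in D\to\bigl(\phi\to\A^\exists_\F(\phi,\delta)\bigr).
\]
Such an $\F$ and the two proofs can be computed from $\phi$, $D$ and $\delta$.
\item Let $\delta$ run through a sequence of positive rationals tending to
$0$, and let each $\F_\delta$ be $\delta$-admissible on $D$. Then
\begin{align*}
 \eval{\phi}\cap D&=\bigcup_\delta\eval{\A^\forall_{\F_\delta}(\phi,\delta)}\cap D
   &&\text{if $\phi$ is $>$-pure},\\
 \eval{\phi}\cap D&=\bigcap_\delta\eval{\A^\exists_{\F_\delta}(\phi,\delta)}\cap D
   &&\text{if $\phi$ is $\ge$-pure}.
\end{align*}
\end{enumerate}
\end{theorem}

The theorem yields $\delta$-completeness, a proof-producing $\delta$-decision
procedure, and exact completeness for $>$-pure sentences
(Corollaries~\ref{cor:delta} and~\ref{cor:exact}). The box can be absorbed into
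the approximations (Remark~\ref{rem:global}).

The theorem and the perturbations are due to Platzer and Qian. The
contribution of this article is a simpler proof of each of its three stages.
\begin{enumerate}
\item \emph{Provable error bounds} (Section~\ref{sec:approx}). The main
difficulty is to prove \emph{inside} $\dL$ that a polynomial is close to a
special function. In \cite{PQ} this comes from a theorem of \cite{IVP}, whose
proof invokes the completeness of $\dL$ for semialgebraic invariants
\cite{PT}. Here it comes from the polynomial
\[
 V=\norm{x-p(t)}^2+\eta-\eta(1+s)^N,
\]
where $p$ is an approximate solution and $s$ is the elapsed time. The
derivation has the same few lines for every function and every accuracy. It
uses none of the axioms for real induction, uniqueness, continuity or reversal
of flows.
\item \emph{From functions to formulas} (Section~\ref{sec:pert}). The original
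proof constructs provable enclosures for all terms and then builds a
derivation by recursion on nested functions. Here the ranges of terms enter
only in checking that one $\folr$ formula is true, and the derivation
substitutes the function terms into that formula.
\item \emph{Convergence} (Section~\ref{sec:robust}). The original proof
constructs a continuous radius of tolerable perturbation by a double
induction. Here the radius is simply a variable of a continuous function.
\end{enumerate}
Beyond elementary analysis, the proof assumes only Tarski's theorem, the
Weierstrass approximation theorem on an interval, and the soundness of the
proof rules.

\section{Related Works}

\noindent\textbf{\emph{Approximate Decidability and Perturbations}}:
Ratschan \cite{Ratschan02} studied the stability of quantified constraints
under perturbation, and Gao, Avigad and Clarke \cite{GAC} proved
$\delta$-decidability for bounded sentences with computable functions. Reading
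connectives and bounded quantifiers as minima and maxima, as
Section~\ref{sec:robust} does, is an idea from these works. The perturbation
of function terms used here, and its treatment in $\dL$, come from \cite{PQ}.
That article also proves a computability-theoretic lower bound for the theory
of all computable functions, a separate result which is not revisited.

\medskip
\noindent\textbf{\emph{Proof theory of ODEs}}:
The closest predecessor of Section~\ref{sec:approx} is \cite{IVP}. It
surrounds an approximate solution with an invariant error tube whose radius
involves an auxiliary exponential variable, and obtains the invariance proof
from the completeness theorem of \cite{PT}. It handles compact sets of initial
values, whereas Theorem~\ref{thm:main} needs only a single one. Its results
have been extended to hybrid systems \cite{AP26} and to an inductive notion of
robust safety \cite{PQ26}, and a different, fixpoint-based calculus for open
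properties appears in \cite{AP25}. The version for linear ODEs
\cite{QPlinear} bounds exponentials by piecewise linear supersolutions and
again appeals to completeness for invariants. Qian and Platzer \cite{QPcheck}
recently gave direct derivations for Taylor models from differential
induction, differential cuts and a topological enclosure rule. Reaching
Theorem~\ref{thm:approx} along that route takes a subdivision of the time
interval, a sufficiently accurate Picard-valid model on each piece, and an
argument chaining the pieces. The proof below treats the whole interval at
once and needs no enclosure rule.

\medskip
\noindent\textbf{\emph{Barrier Certificates and Ghosts}}:
The ingredients of Section~\ref{sec:approx} are individually familiar. The
polynomial $V$ is a strict barrier certificate in the sense of Prajna and
Jadbabaie \cite{PJ}; see \cite{Ratschan18} for general existence results.
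Polynomial funnels around approximate trajectories, certified by polynomial
multipliers, are used in \cite{TMT}. Bounding an error by a defect and a
Lipschitz constant is classical \cite{Walter}. Proving a sign condition with a
squared ghost variable goes back to Platzer \cite{Platzer12}, and the
derivation of Darboux inequalities from ghosts to Platzer and Tan
\cite[Section~3]{PT}. What this article adds is a choice of barrier and
cofactor for which that elementary derivation suffices for the whole theorem.

\section{Preliminaries}

\subsection{Differential Dynamic Logic}

Terms are built from variables, rational constants, $+$, $\cdot$ and the unary
function symbols described below. Formulas of $\dL$ extend first-order logic
by the modalities $[\alpha]P$ and $\langle\alpha\rangle P$, where $\alpha$ is
a polynomial ODE $x'=f(x)\,\&\,Q$. They state that $P$ holds after every,
respectively some, finite evolution of the ODE that stays in $Q$. The
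constraint $Q$ is omitted when it is trivial. The set of states satisfying $P$
is $\eval{P}$, and $\folr$ consists of the formulas without modalities or
function symbols. The Lie derivative of a polynomial $e$ along the ODE under
discussion is $\dot e=\nabla e\cdot f$, and $\norm{\cdot}$ is the Euclidean
norm.

Derivations use first-order logic and the standard rules recorded in
Appendix~\ref{app:axioms}: real arithmetic ($\R$), modal duality
($\langle\cdot\rangle$), monotonicity (M), differential induction (dI),
differential cut (dC) and differential ghost (DG). Rule $\R$ proves every
valid $\folr$ formula, and such validity is decidable \cite{Tarski}.

\subsection{Differentially-Defined Functions}

Let $x=(x_0,\dots,x_n)$, $f\in\Q[x]^{n+1}$, $X\in\Q^{n+1}$ and $t_0\in\Q$.
Suppose that the initial value problem $\Phi'=f(\Phi)$, $\Phi(t_0)=X$ has a
solution on all of $\R$. Its coordinate $h=\Phi_0$ is a
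\emph{differentially-defined function}, and the symbol $h$ carries the data
$(f,X,t_0)$. In \cite{PQ} global existence is also required to be provable,
which the proofs below do not use. For $\sigma\in\{1,-1\}$ put
\[
 \alpha_\sigma\;\equiv\;\bigl(x'=-\sigma f(x),\ t'=-\sigma\bigr),
 \qquad B\;\equiv\;(x=X\land t=t_0).
\]
The calculus knows $h$ only through the function interpretation axiom, which
is sound by \cite{GTMP}:
\begin{equation}\tag{FI}
 x_0=h(t)\;\leftrightarrow\;\exists x_1\dots\exists x_n\,
 \bigl(\langle\alpha_1\rangle B\lor\langle\alpha_{-1}\rangle B\bigr).
\end{equation}

\section{Provable approximations}\label{sec:approx}

This section contains all of the reasoning about differential equations. It
proves the approximation theorem that \cite[Theorem~3.3]{PQ} deduces from
\cite{IVP}.

\begin{theorem}[Provable Weierstrass approximation]\label{thm:approx}
Given a differentially-defined function $h$, a compact rational interval $I$
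and $\eps\in\Q^+$, one can compute $P\in\Q[t]$ and a $\dL$ proof of
\[
 t\in I\to\abs{h(t)-P(t)}\le\eps .
\]
\end{theorem}

Axiom FI describes the graph of $h$ by the states that can flow to $(X,t_0)$.
It therefore suffices to find a thin tube that contains $(X,t_0)$ and cannot
be entered along $\alpha_\sigma$. Fix $T\in\Q^+$ with
$I\subseteq J=[t_0-T,t_0+T]$. For parameters $p\in\Q[t]^{n+1}$, $N\in\N$ and
$\eta,\lambda\in\Q^+$, and for each sign $\sigma$, define the polynomials
\[
 s=\sigma(t-t_0),\qquad
 V=\norm{x-p(t)}^2+\eta-\eta(1+s)^N,\qquad
 g=\lambda(1+\dot V^2)V,
\]
with Lie derivatives taken along $\alpha_\sigma$. Thus $\dot s=-1$ and
\begin{equation}\label{eq:lie}
 \dot V=\eta N(1+s)^{N-1}-2\sigma\,(x-p(t))\cdot(f(x)-p'(t)).
\end{equation}
The tube is the set $V\le0$. The power $(1+s)^N$ takes the place of the
exponential in Gr\"onwall's inequality. For odd $N$ it also closes the tube
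off at $s=0$, so that the behavior of $p$ beyond that time is irrelevant.

\begin{lemma}[Polynomial certificate]\label{lem:cert}
The parameters can be chosen so that $p(t_0)=X$ and, for both signs $\sigma$
and all $(x,t)$ with $s\le T$,
\begin{enumerate}
\item[(a)] if $V\le0$, then $\norm{x-p(t)}^2\le\eps^2$;
\item[(b)] $\dot V+2gV\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $L$ be a Lipschitz constant for $f$ on a ball containing all points within
$2\eps$ of $\Phi(J)$. Take an odd $N>(2L+1)(1+T)$ and put
$\eta=\eps^2/(1+T)^N$. By the Weierstrass theorem, $\Phi'$ is a uniform limit
on $J$ of vectors of rational polynomials. Their antiderivatives $p_k$ with
$p_k(t_0)=X$ satisfy $p_k\to\Phi$ and $p_k'\to f(\Phi)$ uniformly on $J$.
Hence some $p=p_k$ satisfies
\[
 \norm{p-\Phi}\le\eps\quad\text{and}\quad\norm{f(p)-p'}\le\sqrt\eta
 \qquad\text{on }J.
\]

Write $r=\norm{x-p(t)}$, and suppose that $s\le T$ and $V\le0$. Then
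$(1+s)^N\ge1$, so $s\ge0$ because $N$ is odd. Consequently $t\in J$ and
$r^2\le\eta(1+T)^N=\eps^2$, which proves (a).

If moreover $V=0$, then $r^2+\eta=\eta(1+s)^N$. Both $x$ and $p(t)$ lie within
$2\eps$ of $\Phi(t)$, so the last term of \eqref{eq:lie} has absolute value at
most
\[
 2r(Lr+\sqrt\eta)\le(2L+1)(r^2+\eta)=(2L+1)\,\eta(1+s)^N<\eta N(1+s)^{N-1}.
\]
Thus $\dot V>0$ wherever $s\le T$ and $V=0$.

In particular, $V$ has no zero on the closed set
$K=\{(x,t): s\le T,\ V\le1,\ \dot V\le0\}$. This set is bounded: $V\le1$
gives $\eta(1+s)^N\ge-1$, which bounds $s$ from below, so $t$ is bounded, and
then $r^2\le1+\eps^2$ bounds $x$. By compactness, every sufficiently large
rational $\lambda\ge1$ satisfies $\lambda V^2\ge1$ on $K$, and of course also
where $V>1$. Choose one that works for both signs. Wherever $s\le T$ and
$\dot V\le0$, it follows that
\[
 \dot V+2gV=\dot V+2\lambda V^2(1+\dot V^2)\ge\dot V+2(1+\dot V^2)>0.
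\]
Where $\dot V>0$, (b) holds because $gV\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
For given parameters, the conclusion of Lemma~\ref{lem:cert} is a sentence of
$\folr$. Suitable parameters are therefore found by enumerating all tuples
$(p,N,\eta,\lambda)$ and deciding this sentence, and then (a) and (b) are
provable by $\R$.

Fix $\sigma$, let $y$ be a fresh variable, and let $\beta$ be $\alpha_\sigma$
extended by the equation $y'=gy$, which is linear in $y$. Along $\beta$, the
Lie derivative of $T-s$ is $1$ and that of $Vy^2$ is $(\dot V+2gV)y^2$. This
gives the derivation
\[
\begin{array}{lr@{\;\vdash\;}ll}
1.& s\le T & [\beta]\,s\le T & \text{dI}\\[2pt]
2.& Vy^2>0 & [\beta\,\&\,s\le T]\,Vy^2>0 & \text{dI, by (b)}\\[2pt]
3.& s\le T,\ Vy^2>0 & [\beta]\,Vy^2>0 & \text{dC, from 1 and 2}\\[2pt]
4.& s\le T,\ Vy^2>0 & [\beta]\,\neg B & \text{M, as }V(X,t_0)=0\\[2pt]
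5.& s\le T,\ V>0 & [\alpha_\sigma]\,\neg B
   & \text{DG, as }V>0\to\exists y\,(Vy^2>0)\\[2pt]
6.& s\le T,\ \langle\alpha_\sigma\rangle B & V\le0 & \langle\cdot\rangle\\[2pt]
7.& t\in I,\ \langle\alpha_\sigma\rangle B & \abs{x_0-p_0(t)}\le\eps
   & \R\text{, by (a) and }I\subseteq J,
\end{array}
\]
where $p_0$ now denotes the first coordinate of $p$. The conclusion of line~7
depends neither on $\sigma$ nor on $x_1,\dots,x_n$. Combining the two signs
with FI therefore proves
\[
 \forall x_0\,\bigl(t\in I\land x_0=h(t)\to\abs{x_0-p_0(t)}\le\eps\bigr).
\]
Instantiate $x_0$ by $h(t)$ and take $P=p_0$.
\end{proof}

\section{\texorpdfstring{$\delta$}{delta}-perturbations}\label{sec:pert}

This section defines the perturbations and proves part~(1) of
Theorem~\ref{thm:main}.

\begin{definition}[Bounded formulas]\label{def:bounded}
A \emph{bounded formula} has the form
\[
 \phi(\vec x)\;\equiv\;Q_1^{[a_1,b_1]}y_1\cdots Q_m^{[a_m,b_m]}y_m\;\psi(\vec z),
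 \qquad \vec z=(\vec x,\vec y),
\]
where $Q_j\in\{\forall,\exists\}$, the endpoints $a_j,b_j$ are rational
polynomials in $\vec x,y_1,\dots,y_{j-1}$, and $\psi$ is built with $\land$ and
$\lor$ from atoms $\theta\succeq0$ with ${\succeq}\in\{\ge,>\}$. For a compact
rational box $D$, let
\[
 Z=\{\vec z:\ \vec x\in D\text{ and }a_j\le y_j\le b_j\text{ for all }j\}.
\]
\end{definition}

The set $Z$ is $\folr$-definable and bounded, with a bound computable one
coordinate at a time. As in \cite{PQ}, function symbols in endpoints are
removed beforehand by rescaling the quantifier to $[0,1]$. Such rescaling
presupposes nonempty ranges, and this convention is kept: $a_j\le b_j$ whenever
the preceding variables lie in their ranges. It is used only in
Theorem~\ref{thm:pure}, where it is necessary (Remark~\ref{rem:empty}).

Fix $\phi$ and $D$. List the distinct function terms of $\phi$ as
$\vec\tau=(\tau_1,\dots,\tau_k)$, each after its subterms, and take fresh
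variables $\vec w=(w_1,\dots,w_k)$. In the argument of $\tau_i$, replace each
maximal function subterm $\tau_j$ by $w_j$. This gives a polynomial
$e_i(\vec z,\vec w)$ that involves $w_j$ only for $j<i$. The same replacement
turns the term $\theta$ of an atom into a polynomial $q_\theta$. Thus,
syntactically,
\begin{equation}\label{eq:flat}
 \tau_i\equiv h_i\bigl(e_i(\vec z,\vec\tau)\bigr),\qquad
 \theta\equiv q_\theta(\vec z,\vec\tau).
\end{equation}
The arguments $(\vec z,\vec w)$ of $e_i$ and $q_\theta$ are omitted from now
on, and $\Delta_i$ abbreviates $\abs{w_i-h_i(e_i)}$.

\begin{definition}[$\delta$-perturbations]\label{def:pert}
An \emph{approximation} is a tuple $\F=(F_1,\dots,F_k)$ of $\folr$-definable
functions $\R\to\R$. For $\delta\in\Q^+$ let
\[
 R(\vec z,\vec w)\;\equiv\;\bigwedge_{i}\abs{w_i-F_i(e_i)}\le\delta .
\]
The $\folr$ formulas $\A^\forall_\F(\phi,\delta)$ and
$\A^\exists_\F(\phi,\delta)$ arise from $\phi$ by replacing each atom
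$\theta\succeq0$ with, respectively,
\[
 \forall\vec w\,(R\to q_\theta\succeq0)\qquad\text{and}\qquad
 \exists\vec w\,(R\land q_\theta\succeq0).
\]
\end{definition}

This is the recursive construction of \cite[Definition~4.11]{PQ} with the new
quantifiers collected into a block. Variables for terms absent from an atom
make no difference, since their constraints can be met by successively setting
$w_i=F_i(e_i)$. The two versions are thus equivalent $\folr$ formulas,
interchangeable in proofs by rule $\R$.

\begin{definition}[Admissible approximations]\label{def:admissible}
An approximation $\F$ is \emph{$\delta$-admissible on $D$} if there are a
rational \emph{error} $\eps\in(0,\delta)$ and compact rational intervals
$I_1,\dots,I_k$ such that, for each $i$,
\begin{enumerate}
\item[(A)] $\abs{F_i-h_i}\le\eps$ on $I_i$;
\item[(E)] if $\vec z\in Z$ and $\Delta_j\le2\delta$ for all $j<i$, then
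$e_i\in I_i$.
\end{enumerate}
\end{definition}

Neither condition mentions provability. The definition includes every
approximation that is admissible in the sense of \cite[Definition~4.16]{PQ}.
There $\delta<1/2$, and an enclosure assigns intervals to all terms, compatibly
with quantifier ranges and interval arithmetic, and with a slack of
$1>2\delta$ at each function application. The intervals it assigns to the
arguments of the $\tau_i$ therefore satisfy (E), and the accuracy required on
them is (A).

\begin{lemma}[Computable approximations]\label{lem:exist}
For rationals $0<\eps<\delta$, one can compute a $\delta$-admissible tuple of
polynomials with error $\eps$, together with its intervals.
\end{lemma}

\begin{proof}
Suppose that $I_j$ and $F_j$ satisfy (A) and (E) for all $j<i$. Under the
hypothesis of (E) for $i$, each $j<i$ has $e_j\in I_j$, and so
$\abs{w_j}\le\max_{I_j}\abs{F_j}+3\delta$. All variables of the polynomial
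$e_i$ then have computable bounds, which yield an interval $I_i$ satisfying
(E). Theorem~\ref{thm:approx} supplies $F_i$.
\end{proof}

\begin{lemma}[Comparison]\label{lem:compare}
Let $\F$ be $\delta$-admissible with error $\eps$, and let $\vec z\in Z$ and
$\vec w\in\R^k$.
\begin{enumerate}
\item[(a)] If $\Delta_i\le\delta-\eps$ for every $i$ with $e_i\in I_i$, then
$R(\vec z,\vec w)$ holds.
\item[(b)] If $R(\vec z,\vec w)$ holds, then $\Delta_i\le2\delta$ for every $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Under either hypothesis, $e_i\in I_i$ implies $\Delta_i\le2\delta$; for (b)
this is (A) and the triangle inequality. Induction on $i$ with (E) gives
$e_i\in I_i$ and $\Delta_i\le2\delta$ for all $i$. This proves (b), and in case
(a) it gives $\abs{w_i-F_i(e_i)}\le(\delta-\eps)+\eps$ for all $i$.
\end{proof}

Implications pass from atoms to formulas. Suppose that two formulas arise from
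$\phi$ by replacing its atoms, and that for $\vec z\in Z$ each replacement in
the first implies the corresponding one in the second. Then the first formula
implies the second for $\vec x\in D$, because $\land$, $\lor$ and bounded
quantifiers are monotone. This \emph{monotonicity} is first-order reasoning,
so it holds for provable implications as well as for true ones.

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Let $\F$ be $\delta$-admissible with error $\eps$, and put
$\gamma=(\delta-\eps)/2$. Theorem~\ref{thm:approx} gives polynomials $P_i$ and
proofs of
\begin{equation}\label{eq:bounds}
 \forall t\,\bigl(t\in I_i\to\abs{h_i(t)-P_i(t)}\le\gamma\bigr).
\end{equation}
Consider the $\folr$ formula
\begin{equation}\label{eq:one}
 \vec z\in Z\land\bigwedge_i\bigl(e_i\in I_i\to\abs{w_i-P_i(e_i)}\le\gamma\bigr)
 \;\to\;R(\vec z,\vec w).
\end{equation}
Since \eqref{eq:bounds} is true by soundness, the premise of \eqref{eq:one}
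gives $\Delta_i\le2\gamma=\delta-\eps$ whenever $e_i\in I_i$. So \eqref{eq:one}
is valid by Lemma~\ref{lem:compare}(a), and rule $\R$ proves its universal
closure.

Instantiate $\vec w$ by $\vec\tau$. By \eqref{eq:flat}, the $i$-th implication
in the premise becomes an instance of \eqref{eq:bounds}. Hence $\dL$ proves
$\vec z\in Z\to R(\vec z,\vec\tau)$. Using $\vec\tau$ once as an instance and
once as a witness, $\dL$ then proves from $\vec z\in Z$, for each atom,
\[
 \bigl(\forall\vec w\,(R\to q_\theta\succeq0)\bigr)\to\theta\succeq0
 \qquad\text{and}\qquad
 \theta\succeq0\to\exists\vec w\,(R\land q_\theta\succeq0).
\]
Monotonicity yields the two required formulas. With $\F$ and its intervals
computed by Lemma~\ref{lem:exist} for $\eps=\delta/2$, every step is effective.
\end{proof}

\begin{corollary}[$\delta$-completeness and $\delta$-decidability]\label{cor:delta}
Let $\phi$ be a bounded sentence, and let $\A^\forall$ and $\A^\exists$ be its
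computed $\delta$-perturbations. If $\phi$ is true, then $\A^\exists$ is
provable, and if $\phi$ is false, then $\neg\A^\forall$ is provable. Both
perturbations can be decided. A proof of $\phi$ can be computed when
$\A^\forall$ is true, and a proof of $\neg\phi$ when $\A^\exists$ is false.
\end{corollary}

\begin{proof}
The perturbations are $\folr$ sentences, so they are effectively proved or
refuted by $\R$. Combine this with Theorem~\ref{thm:main}(1) and soundness.
\end{proof}

\section{Robustness of perturbations}\label{sec:robust}

This section proves part~(2) of Theorem~\ref{thm:main}. All admissible
perturbations are compared with one family of formulas, in which the intervals
are centered at the true function values.

\begin{definition}[Centered perturbations]
For real $d\ge0$, let $\phi^d$ arise from $\phi$ by replacing each atom
$\theta\succeq0$ with
\[
 \forall\vec w\,\Bigl(\bigwedge_i\Delta_i\le d\to q_\theta\succeq0\Bigr).
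\]
\end{definition}

These formulas are used only semantically. By \eqref{eq:flat}, $\phi^0$ is
equivalent to $\phi$, and by monotonicity $\phi^d$ implies $\phi^{c}$ for
$0\le c\le d$.

\begin{theorem}[Limit of the perturbations]\label{thm:limit}
For every bounded formula $\phi$ and every sequence $(\F_\delta)_\delta$ as in
Theorem~\ref{thm:main}(2),
\[
 \bigcup_\delta\eval{\A^\forall_{\F_\delta}(\phi,\delta)}\cap D
 =\bigcup_{d>0}\eval{\phi^d}\cap D .
\]
\end{theorem}

\begin{proof}
If $\F_\delta$ has error $\eps$, then Lemma~\ref{lem:compare} and monotonicity
give, on $D$,
\begin{equation}\label{eq:sandwich}
 \phi^{2\delta}\;\Longrightarrow\;\A^\forall_{\F_\delta}(\phi,\delta)
 \;\Longrightarrow\;\phi^{\delta-\eps}.
\end{equation}
Both inclusions follow, since $\delta-\eps>0$ and $2\delta$ tends to $0$.
\end{proof}

The right-hand side does not mention the approximants. This also recovers the
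fact that robustness is independent of their choice \cite[Theorem~5.5]{PQ}.

\begin{theorem}[Strict formulas tolerate perturbation]\label{thm:pure}
If $\phi$ is $>$-pure and holds at $\vec x\in D$, then $\phi^d$ holds at
$\vec x$ for some $d>0$.
\end{theorem}

\begin{proof}
Keep $\vec x$ fixed. Parametrize the quantified variables of $\phi^d$, in
order of increasing index, by
\[
 y_j=a_j+v_j(b_j-a_j),\quad v_j\in[0,1],\qquad\quad
 w_i=h_i(e_i)+d\,u_i,\quad u_i\in[-1,1].
\]
All quantifiers now range over fixed compact intervals, and each $q_\theta$
becomes a continuous function of $(d,\vec v,\vec u)$. Replace each inequality
$q_\theta>0$ by this function, $\land$ and $\forall$ by $\min$, and $\lor$ and
$\exists$ by $\max$. Extrema over fixed compact sets preserve continuity, so
the result is a continuous function $\mu(d)$. The extrema are attained, so
$\phi^d$ holds at $\vec x$ exactly when $\mu(d)>0$. By assumption $\mu(0)>0$,
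and hence $\mu(d)>0$ for small $d>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
For $>$-pure $\phi$, Theorem~\ref{thm:pure} shows that the right-hand side in
Theorem~\ref{thm:limit} is $\eval{\phi}\cap D$. If $\phi$ is $\ge$-pure,
pushing the negation inward makes $\neg\phi$ a $>$-pure formula with the same
function terms and the same set $Z$, hence the same admissible approximations.
By Definition~\ref{def:pert}, $\A^\exists_\F(\phi,\delta)$ is equivalent to
$\neg\A^\forall_\F(\neg\phi,\delta)$. Apply the first case to $\neg\phi$ and
take complements in $D$.
\end{proof}

\begin{corollary}[Exact completeness]\label{cor:exact}
Every true $>$-pure bounded sentence is provable in $\dL$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main}(2), the computed universal perturbation is true for
some $\delta\in\{1,\frac12,\frac13,\dots\}$. Apply Corollary~\ref{cor:delta}.
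\end{proof}

\begin{remark}[Removing the box]\label{rem:global}
Let $D_\delta$ be the box with all sides $[-1/\delta,1/\delta]$, compute
$\F_\delta$ on $D_\delta$ with error $\delta/2$, and set
\[
 \A^\forall(\phi,\delta)\equiv
 \bigl(\vec x\in D_\delta\land\A^\forall_{\F_\delta}(\phi,\delta)\bigr),\qquad
 \A^\exists(\phi,\delta)\equiv
 \bigl(\vec x\in D_\delta\to\A^\exists_{\F_\delta}(\phi,\delta)\bigr).
\]
Then $\A^\forall(\phi,\delta)\to\phi$ and $\phi\to\A^\exists(\phi,\delta)$ are
provable with no hypothesis on $\vec x$. Any box lies in $D_\delta$ for all
small $\delta$, and $\F_\delta$ is then admissible on it, so the identities of
Theorem~\ref{thm:main}(2) hold for these formulas on every bounded set at
once. By \eqref{eq:sandwich}, $\A^\forall(\phi,\delta)$ implies
$\A^\forall(\phi,\delta/4)$. Along $\delta=1,\frac14,\frac1{16},\dots$ the
universal approximations therefore decrease in strength, and dually the
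existential ones increase.
\end{remark}

\begin{remark}[Empty ranges]\label{rem:empty}
A range that may be empty can hide a non-strict inequality, which is why
convergence needs the convention after Definition~\ref{def:bounded}. The
sentence
\[
 \forall^{[0,1]}y_1\,\exists^{[0,1]}y_2\,\exists^{[y_1y_2,\,0]}y_3\;\;
 y_2+\sin(y_1)>0
\]
is true: take $y_2=1$ if $y_1=0$ and $y_2=0$ otherwise. But $y_1>0$ forces
$y_2=0$, so its centered perturbation fails at $y_1=\min(d,1)$ for every $d>0$.
\end{remark}

\section{Conclusion}

The approximate axiomatization of \cite{PQ} needs only the elementary rules
dI, dC and DG for differential equations. One polynomial tube certifies each
error bound, one substitution carries these bounds to arbitrary bounded
formulas, and continuity in the radius of perturbation gives convergence. The
search for certificates used here establishes computability and is not meant
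to be efficient. Since the derivation in Section~\ref{sec:approx} accepts any
parameters satisfying Lemma~\ref{lem:cert}, they could instead be proposed by
an untrusted numerical solver.

\appendix
\section{\texorpdfstring{$\dL$}{dL} Axiomatization}\label{app:axioms}

Apart from FI and classical first-order logic, only the following sound axioms
and rules of the standard calculus \cite{Platzer17,PT} are used. Here $e$, $g$
and the components of $f$ are rational polynomials, ${\succeq}\in\{\ge,>\}$,
and in DG the variable $y$ does not occur in $x$, $f$, $g$ or $P$.
\[
\begin{array}{ll}
\R & \Gamma\vdash P\quad\text{if $\bigwedge\Gamma\to P$ is a valid $\folr$ formula}\\[6pt]
\langle\cdot\rangle & \langle\alpha\rangle P\leftrightarrow\neg[\alpha]\neg P\\[6pt]
\text{M} & \dfrac{P\vdash C}{[\alpha]P\vdash[\alpha]C}\\[14pt]
\text{dI} & \dfrac{Q\vdash\dot e\ge0}{e\succeq0\vdash[x'=f(x)\,\&\,Q]\,e\succeq0}\\[14pt]
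\text{dC} & \dfrac{\Gamma\vdash[x'=f(x)]C\qquad\Gamma\vdash[x'=f(x)\,\&\,C]P}
                  {\Gamma\vdash[x'=f(x)]P}\\[14pt]
\text{DG} & [x'=f(x)]P\leftrightarrow\exists y\,[x'=f(x),\,y'=g(x)y]P
\end{array}
\]
Rule M is modal generalization followed by axiom K. Rule dI is not displayed
in the appendix of \cite{PQ}, but it belongs to the base calculus of
\cite{PT}, on which the results imported there depend.

\end{document}
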